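# Semi-associators and 3-braids: a short proof by comparing two half-twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berceanu and Papadima proved that semi-associators are in bijection with universal representations of the braid group $B_3$. We give a short, self-contained proof. A universal representation yields two elements that conjugate the image of $\sigma_2$ to its standard form. Such a conjugator is unique, so the two are equal, and this gives both hexagon equations and the duality equation at once. An appendix proves the same authors' two theorems on welded braids.

## 1. The theorem

Let $\mathbb K$ be a field of characteristic zero. Let $\mathcal A_3$ be the degree-completed $\mathbb K$-algebra with generators $t_{ij}=t_{ji}$ ($1\le i\ne j\le3$) of degree one and relations $[t_{ij},t_{ik}+t_{jk}]=0$. Let $\mathcal P_3$ be the closed Lie subalgebra generated by the $t_{ij}$. Put
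$$A=t_{12},\qquad B=t_{23},\qquad T=\tfrac12(t_{12}+t_{13}+t_{23}).$$
The relations say exactly that $T$ is central. Hence
$$\mathcal A_3=\mathbb K\langle\langle A,B\rangle\rangle[[T]],\qquad \mathcal P_3=\mathbb KT\oplus\widehat{\mathbb L}\langle A,B\rangle,\tag{1}$$
where $\widehat{\mathbb L}$ denotes the complete free Lie algebra. We regard series in $A,B$ as elements of $\mathcal A_3$.

The symmetric group $\Sigma_3$ acts by ${}^\pi t_{ij}=t_{\pi(i)\pi(j)}$. Write $ijk$ for the permutation $1\mapsto i$, $2\mapsto j$, $3\mapsto k$, so that
$$s_1=213,\quad s_2=132,\quad s_1s_2=231,\quad s_2s_1=312,\quad w=s_1s_2s_1=s_2s_1s_2=321.$$
We work in the group
$$G=\exp(\mathcal P_3)\rtimes\Sigma_3\subset\mathcal A_3\rtimes\mathbb K[\Sigma_3],$$
in which $\pi u\pi^{-1}={}^\pi u$. The sign $\equiv$ means equality modulo terms of degree at least two. Permutations have degree zero.

A **semi-associator** is a series $\Phi\in\mathbb K\langle\langle A,B\rangle\rangle$ that satisfies the following axioms. They are Drinfeld's associator axioms without the pentagon.

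- **(AE)** $\Phi=e^\varphi$, where $\varphi$ is a Lie series with no linear term.
- **(AS)** $\Phi(B,A)=\Phi(A,B)^{-1}$.
- **(H1)** $e^{(t_{12}+t_{13})/2}={}^{231}\Phi^{-1}\cdot e^{t_{13}/2}\cdot{}^{213}\Phi\cdot e^{t_{12}/2}\cdot\Phi^{-1}$.
- **(H3)** $e^{(t_{13}+t_{23})/2}={}^{312}\Phi\cdot e^{t_{13}/2}\cdot{}^{132}\Phi^{-1}\cdot e^{t_{23}/2}\cdot\Phi$.

Let $B_3=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$, and put
$$a=e^{t_{12}/2}s_1,\qquad b=e^{t_{23}/2}s_2,\qquad D=e^Tw.$$
In each of these products the two factors commute.

A **universal representation** is a homomorphism $\rho:B_3\to G$ that lifts the projection $B_3\to\Sigma_3$ and satisfies
$$\rho(\sigma_1)\in\exp(\mathbb Kt_{12})\rtimes\Sigma_2,\qquad \rho(\sigma_1)\equiv a,\qquad\rho(\sigma_2)\equiv b.$$
These are the conditions (E), (Σ), (S) and (N) of [BP, Definition 4.1].

**Theorem 1** (Berceanu–Papadima). *The formulas*
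$$\rho_\Phi(\sigma_1)=a,\qquad\rho_\Phi(\sigma_2)=\Phi^{-1}b\,\Phi$$
*define a bijection $\Phi\mapsto\rho_\Phi$ from semi-associators to universal representations. Its inverse is determined by*
$$\rho_\Phi(\sigma_1\sigma_2\sigma_1)=\Phi^{-1}D=e^T\Phi^{-1}w.\tag{2}$$

This is Theorem 1.1 of [BP]. It includes the precise parametrization (2), which is their Theorem 4.3, and the agreement with Drinfeld's formulas, which is their Remark 4.8.

## 2. Earlier work and what is new

Drinfeld [Dr] constructed braid group representations from associators. The substance of Theorem 1 is the converse: the single braid relation forces all of (AS), (H1) and (H3).

The only earlier proof of Theorem 1 that I know is in [BP, §4]. To obtain (AS), it computes the images of the pure braid generators to first order and proves that they generate $\mathcal A_3$ topologically. It then finds the image of the full twist, using the centre of $\mathcal P_3$ and an expression of the full twist in pure braid generators. Three further calculations treat the normalization, the equivalence of the braid relation with (H3), and the agreement with Drinfeld's formulas. The equivalence of the two hexagons is quoted from [Dr].

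There is a parallel theory for the profinite completion of $B_3$; see Lochak and Schneps [LS]. In that setting, Dolgushev and Guynee [DG, §2.2] write the hexagons in essentially the form of Lemma 3 below and deduce the braid relation. They also use a centralizer theorem, analogous to Lemma 2, to prove injectivity. Marin [Ma] constructs associators and the corresponding representations for dihedral Artin groups. I claim no novelty for the two elementary lemmas taken separately.

**What is new here is the proof of the converse.** We write down two conjugators and observe that they must coincide. This one step gives (AS), (H1), (H3) and Drinfeld's formula together. It needs no pure braid generators, no density lemma, no determination of a centre and no equivalence between the hexagons. The proof uses no result from the papers just cited.

## 3. Proof of Theorem 1

Let $N=\{g\in G:g\equiv1\}$, a normal subgroup of $G$. By (1), its elements are exactly the series satisfying (AE).

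Conjugation by $D$ exchanges $A$ with $B$ and $s_1$ with $s_2$, so **it exchanges $a$ with $b$**. Also
$$aba=e^{t_{12}/2}e^{t_{13}/2}e^{t_{23}/2}\,w\equiv D.\tag{3}$$

**Lemma 2.** *The only element of $N$ that commutes with $b$ is $1$.*

*Proof.* Such an element $f$ commutes with $b^2=e^B$, hence with its logarithm $B$. Suppose that some word containing $A$ occurs in $f$. Choose such a word $m$ that begins with as few $B$'s as possible. Then $mB$ occurs in $fB$ but not in $Bf$, a contradiction. So $f=f(0,B)$. This equals $1$, because a Lie series with no linear term vanishes at $A=0$. ∎

**Lemma 3.** *Let $\Phi\in N$ and $c=\Phi^{-1}b\,\Phi$. Then*
$$\text{(H3)}\iff aca=\Phi^{-1}D,\qquad \text{(AS)}\iff\Phi^{-1}D=D\Phi,\qquad\text{(H1)}\iff D\Phi=cac.$$

*Proof.* The middle equivalence holds because $D\Phi D^{-1}=\Phi(B,A)$. For the other two, move the permutations to the left:
$$\begin{aligned}
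\Phi ac=\Phi\,a\,\Phi^{-1}b\,\Phi&=s_1s_2\cdot{}^{312}\Phi\cdot e^{t_{13}/2}\cdot{}^{132}\Phi^{-1}\cdot e^{t_{23}/2}\cdot\Phi,\\
Da^{-1}&=s_1s_2\cdot e^{(t_{13}+t_{23})/2},\\[4pt]
ca\Phi^{-1}=\Phi^{-1}b\,\Phi\,a\,\Phi^{-1}&=s_2s_1\cdot{}^{231}\Phi^{-1}\cdot e^{t_{13}/2}\cdot{}^{213}\Phi\cdot e^{t_{12}/2}\cdot\Phi^{-1},\\
Db^{-1}&=s_2s_1\cdot e^{(t_{12}+t_{13})/2}.
\end{aligned}$$
So (H3) says $\Phi aca=D$. Likewise (H1) says $ca\Phi^{-1}b=D$, that is, $cac=D\Phi$. ∎

*Proof of Theorem 1.* The conditions on $\rho(\sigma_1)$ force $\rho(\sigma_1)=a$. A universal representation is therefore the same thing as an element $c=\rho(\sigma_2)$ of $G$ such that
$$c\equiv b,\qquad aca=cac.\tag{4}$$

Let $\Phi$ be a semi-associator and put $c=\Phi^{-1}b\,\Phi$. Then $c\equiv b$, and Lemma 3 gives
$$aca=\Phi^{-1}D=D\Phi=cac.\tag{5}$$
So $\rho_\Phi$ is a universal representation and satisfies (2). By (2), the map $\Phi\mapsto\rho_\Phi$ is injective.

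Conversely, let $c$ satisfy (4), and put $\delta=aca=cac$. Then $\delta a=c\delta$ and $\delta c=a\delta$. Thus conjugation by $\delta$ exchanges $a$ with $c$, while conjugation by $D$ exchanges $a$ with $b$. Hence the two elements
$$\Phi=D\delta^{-1},\qquad\Phi'=D^{-1}\delta$$
both conjugate $c$ to $b$:
$$\Phi c\,\Phi^{-1}=b=\Phi'c\,\Phi'^{-1}.$$
Both lie in $N$, since $\delta\equiv aba\equiv D$ by (3). Lemma 2, applied to $\Phi'\Phi^{-1}$, gives $\Phi=\Phi'$.

Therefore $\Phi^{-1}D=\delta=D\Phi$, which is (5). By Lemma 3, $\Phi$ is a semi-associator, and $\rho_\Phi(\sigma_2)=c$. ∎

## Appendix. The two theorems on welded braids

The other two theorems announced in [BP], Theorems 1.2 and 1.3, are independent of Theorem 1. They are proved there using Malcev completions, 1-formality, and residual torsion-free nilpotence of Torelli groups. Bar-Natan and Dancso [BD, §2] gave simpler proofs, using arrow diagrams and the compatibility of the representation with an action on the free algebra.

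The proof below is a modest streamlining of theirs. We invert the representation by logarithms, after which no action of arrow diagrams needs to be constructed. The faithfulness argument uses classical ideas of Andreadakis [An] and Magnus [MKS, Chapter 5].

**The groups.** Let $F_n$ be the free group on $x_1,\dots,x_n$. For $i\ne j$, let $a_{ij}$ be the automorphism that sends $x_i$ to $x_j^{-1}x_ix_j$ and fixes the other generators. The braid-permutation group $BP_n\subset\operatorname{Aut}(F_n)$ is generated by the $a_{ij}$ and the permutations of the $x_i$. Like the earlier proofs, we start from two standard facts.

1. We have $BP_n=\langle a_{ij}\rangle\rtimes\Sigma_n$, with $\pi a_{ij}\pi^{-1}=a_{\pi(i)\pi(j)}$. The group $\langle a_{ij}\rangle$ has defining relations
$$(a_{ik},a_{jk})=(a_{ij},a_{ik}a_{jk})=(a_{ij},a_{kl})=1,\tag{6}$$
where $(\ ,\ )$ is the group commutator and different letters denote different indices [Mc, FRR].
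2. The braid group $B_n$ embeds in $BP_n$ by $\sigma_i=a_{i,i+1}s_i$, where $s_i=(i\ \ i{+}1)$. This is Artin's theorem; see [FRR].

Let $J$ be the two-sided ideal of $\mathbb Q[BP_n]$ generated by the elements $\sigma_i-s_i=(a_{i,i+1}-1)s_i$. Conjugating by permutations shows that $J$ is also the ideal generated by all the $a_{ij}-1$.

**The algebras.** Let $\mathcal O_n$ be the degree-completed $\mathbb Q$-algebra with generators $v_{ij}$ ($i\ne j$) of degree one and relations
$$[v_{ik},v_{jk}]=[v_{ij},v_{ik}+v_{jk}]=[v_{ij},v_{kl}]=0.\tag{7}$$
Let $\mathcal L_n$ be the closed Lie subalgebra generated by the $v_{ij}$. Put $W=\mathcal O_n\rtimes\mathbb Q[\Sigma_n]$, where $\Sigma_n$ permutes the indices. Let $W_r$ be the ideal of series with no terms of degree less than $r$.

A family of homomorphisms $R_n:BP_n\to\exp(\mathcal L_n)\rtimes\Sigma_n$ is **universal** if it lifts the projections to $\Sigma_n$, commutes with the inclusions from $n-1$ to $n$ strands, and satisfies $R_n(a_{ij})\equiv1+v_{ij}$. For the groups $B_n$, the last condition is replaced by $R_n(\sigma_i)\equiv(1+v_{i,i+1})s_i$.

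**Theorem 4** ([BP, Theorems 1.2 and 1.3]). *The formulas $R_n(a_{ij})=e^{v_{ij}}$ and $R_n(\pi)=\pi$ define a universal family of faithful representations of the groups $BP_n$, and by restriction of the groups $B_n$. The linear extension of $R_n$ maps $J^r$ into $W_r$ and induces an isomorphism of graded algebras*
$$\bigoplus_{r\ge0}J^r/J^{r+1}\ \cong\ \bigoplus_{r\ge0}W_r/W_{r+1}.$$

*Proof.* **Existence.** If $u$ and $v$ commute, then $e^ue^v=e^{u+v}=e^ve^u$. So (7) implies that the elements $e^{v_{ij}}$ satisfy (6). The assignment is $\Sigma_n$-equivariant, so $R_n$ is well defined. Universality and the inclusion $R_n(J)\subset W_1$ are immediate on generators. We obtain algebra maps
$$\mathbb Q[BP_n]/J^r\longrightarrow W/W_r\qquad(r\ge1).\tag{8}$$

**The inverse.** In $\mathbb Q[BP_n]/J^r$ the ideal $J/J^r$ is nilpotent, so the elements $\log a_{ij}\in J/J^r$ are defined. If $g,h\in1+J/J^r$ commute, then their logarithms commute and $\log(gh)=\log g+\log h$. So (6) implies that the $\log a_{ij}$ satisfy (7). They are permuted by $\Sigma_n$ in the same way as the $v_{ij}$, and any product of $r$ of them is zero.

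Hence $v_{ij}\mapsto\log a_{ij}$ and $\pi\mapsto\pi$ define an algebra map $W/W_r\to\mathbb Q[BP_n]/J^r$. It is inverse to (8) on generators, so (8) is an isomorphism. Comparing the isomorphisms for $r+1$ and $r$ gives $J^r/J^{r+1}\cong W_r/W_{r+1}$. These maps respect products because $R_n$ does.

**Faithfulness.** Let $\mathfrak m$ be the augmentation ideal of $\mathbb Q[F_n]$. The group $BP_n$ acts on $\mathbb Q[F_n]$ by algebra automorphisms that preserve $\mathfrak m$. Each $a_{ij}$ acts trivially on $\mathfrak m/\mathfrak m^2=F_n^{\rm ab}\otimes\mathbb Q$, hence on every $\mathfrak m^r/\mathfrak m^{r+1}$. Thus $J\cdot\mathfrak m^r\subset\mathfrak m^{r+1}$.

Suppose $R_n(g)=1$. Since (8) is injective, $g-1\in J^r$ for all $r$. Therefore
$$g(x_i)-x_i=(g-1)\cdot(x_i-1)\in\bigcap_r\mathfrak m^r.$$
The Magnus map $\mathbb Q[F_n]\to\mathbb Q\langle\langle X_1,\dots,X_n\rangle\rangle$, $x_i\mapsto1+X_i$, kills this intersection. It is also injective on $F_n$. Indeed, write a nontrivial element as $x_{i_1}^{e_1}\cdots x_{i_p}^{e_p}$, with nonzero exponents and distinct adjacent indices. In its image, $X_{i_1}\cdots X_{i_p}$ has coefficient $e_1\cdots e_p\ne0$. Hence $g(x_i)=x_i$ for all $i$, and $g=1$. ∎
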